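\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\AF}{\mathcal{AF}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

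\title{A non-abelian Hodge correspondence for\\ Donaldson's hyperk\"ahler reduction on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We identify the whole of Donaldson's hyperk\"ahler quotient on a Riemann surface with an open set of pairs formed by a quasi-Fuchsian representation and a character of the fundamental group. The quadratic differential need not be holomorphic or close to zero. We then replace characters by representations in any complex reductive group, and obtain positive definite hyperk\"ahler metrics, invariant under the mapping class group, which combine those of Donaldson and Hitchin.
\end{abstract}

\section{Introduction}

Throughout this paper $\Sigma$ is a closed oriented surface of genus $g>1$, with fundamental group $\Gamma$ and Teichm\"uller space $\m T$, and $\omega$ is an area form of total area $2\pi(g-1)$. Consider pairs $(J,q)$ formed by a complex structure and a smooth quadratic differential of pointwise norm less than one. Donaldson \cite{Don03} showed that the space of such pairs is hyperk\"ahler, and that the group $\m G$ of exact area-preserving diffeomorphisms acts on it with a hyperk\"ahler moment map. Scarpa and Stoppa \cite{SS1,SS2} wrote the vanishing of this moment map as the \emph{HcscK system}
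\begin{equation}\label{eq:HcscK}
\begin{dcases}
\norm{q}<1;\\
\bar\partial\beta=0,&\beta:={\nabla^{1,0}}^*q;\\
2\,s(\omega)+4+\Delta\log F-\mathrm{div}\left(F^{-1}\,\bar q(-,\beta^\sharp)^\sharp+\mathrm{c.c.}\right)=0,&F:=1+\sqrt{1-\norm{q}^2}.
\end{dcases}
\end{equation}
Here $s(\omega)$ is the Gauss curvature, whose average is $-2$ in our normalization. We denote by $\m N$ the space of solutions modulo $\m G$. The solutions with $q=0$ form the moduli space $\m M$ of marked Riemann surfaces with a line bundle of fixed degree.

The model for this construction is Hitchin's moduli space \cite{Hit87}. In one complex structure it contains the cotangent bundle of the moduli space of stable bundles. In a second one it is a character variety, by the theorem of Donaldson and Corlette \cite{Don87,Cor}. Both descriptions are available for the locus $\beta=0$ of $\m N$, after dividing by the torus of line bundles. This quotient is an open subset of $T^*\m T$, and it is also Uhlenbeck's space $\AF$ of almost-Fuchsian manifolds \cite{Uhl}, an open subset of quasi-Fuchsian space $\QF$ (see \cite{Don03,Hod,Tra}, and \cite{EMRST} for a recent holomorphic extension). For $\beta\neq0$, Scarpa and Stoppa \cite{SS2} used a continuity method to construct the solutions lying over a neighbourhood of the zero section of $T^*\m M$, and Scarpa \cite{Sca} proposed to pursue the parallel with Hitchin's theory further. Our first result is the counterpart of the Donaldson--Corlette description, for all of $\m N$.

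We need some notation. Let $G$ be a connected complex reductive group, with maximal compact subgroup $K$, and let $B$ be an invariant symmetric bilinear form on its Lie algebra which is real and positive definite on $i\,\mathrm{Lie}(K)$. The form $B$ defines a metric $g_Y$ on $Y=G/K$. We write $X(G)$ for the complex manifold of conjugacy classes of \emph{good} representations $\sigma\colon\Gamma\to G$, namely those which lie in no proper parabolic subgroup and whose centralizer is the centre \cite{Sik}. It carries Goldman's holomorphic symplectic form $\Omega_G$ \cite{Gol}. The energy of the $\sigma$-equivariant harmonic map to $Y$ is a function $E_\sigma$ on $\m T$. Unless stated otherwise we take $B=2\tr$ for $\PSL(2,\C)$, so that $Y=\Hy^3$, and $B(x,y)=xy$ for $\C^*$, so that $Y=\R$.

\begin{theorem}\label{thm:main}
There is a natural map $\hol\colon\m N\to\QF\times\Hom(\Gamma,\C^*)$ with the following properties.
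\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item It is a diffeomorphism onto an open subset. In particular a solution of \eqref{eq:HcscK} is determined by its image, up to the action of $\m G$.
\item It is holomorphic for one of the complex structures of $\m N$, and it identifies the corresponding holomorphic symplectic form with a constant multiple of $\Omega_{\C^*}-\Omega_{\PSL(2,\C)}$.
\item If $\hol(J,q)=(\rho,\chi)$, then $J$ is the only minimum point of $E_\rho-E_\chi$ on $\m T$. The minimum value is $\int_\Sigma F\omega$, and $-\int_\Sigma F\omega$ is a K\"ahler potential for the complex structure in (ii).
\item For every $\gamma\neq1$ in $\Gamma$, the translation length of $\rho(\gamma)$ is larger than $\bigl|\log|\chi(\gamma)|\bigr|$. The character $\chi$ is unitary if and only if $q$ is holomorphic.
\end{enumerate}
\end{theorem}

The starting point is that on a curve the analogy with Higgs bundles is an equivalence: the fourth order system \eqref{eq:HcscK} is Hitchin's system for a triangular Higgs field. A solution then defines a maximal surface in the Lorentzian product of $\Hy^3$ with a line, and the global statement (i) comes from a calibration of this surface.

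This picture suggests replacing the line by $Y$. Let $f\colon\tilde\Sigma\to\Hy^3$ and $u\colon\tilde\Sigma\to Y$ be equivariant with respect to representations $\rho$ and $\sigma$. We call $(f,u)$ an \emph{almost-Fuchsian maximal surface} if
\begin{equation*}
h:=f^*g_{\Hy^3}-u^*g_Y
\end{equation*}
is positive definite, both maps are harmonic with respect to $h$, and the second fundamental form of the immersion $f$ satisfies $|\II(x,x)|<h(x,x)$ for all $x\neq0$. Let $\AF(G)$ be the set of pairs $(\rho,\sigma)$, with $\sigma\in X(G)$, which admit such a surface. For the trivial group this is $\AF$.

\begin{theorem}\label{thm:G}
The set $\AF(G)$ is open in $\QF\times X(G)$, and at each of its points the conformal class of $h$ is the only minimum point of $E_\rho-E_\sigma$ on $\m T$. It carries a positive definite hyperk\"ahler metric $\mathbf g$, invariant under the mapping class group, with the following properties.
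\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item One of its complex structures is that of $\QF\times X(G)$. For this structure $-\mathrm{Area}(h)$ is a K\"ahler potential, and the holomorphic symplectic form is a constant multiple of $\Omega_G-\Omega_{\PSL(2,\C)}$.
\item For $G=\C^*$ the metric agrees with that of $\m N$ on $\AF(\C^*)\cap\hol(\m N)$, which is a neighbourhood of $\AF\times\Hom(\Gamma,U(1))$.
\item Fix $\rho\in\AF$, replace $B$ by $cB$ and let $c\to0$. Any compact subset of $\{\rho\}\times X(G)$ is eventually contained in $\AF(G)$, and on it the restriction of $c^{-1}\mathbf g$ to $\{\rho\}\times X(G)$ converges to Hitchin's metric for the complex structure of the minimal surface of $\rho$.
\end{enumerate}
\end{theorem}

Hitchin's metric depends on a point of $\m T$. The K\"ahler and pseudo-K\"ahler structures which arise when this point varies have been studied in \cite{AGGT,CTW,Hit26}. Theorem \ref{thm:G} shows that, on adding a quasi-Fuchsian representation, one can keep the full hyperk\"ahler structure together with its positivity. For the groups below we can say exactly how far $\AF(G)$ extends over the Fuchsian locus. Recall that a Fuchsian representation $\rho$ \emph{strictly dominates} $\sigma$ if there is a $(\rho,\sigma)$-equivariant map $\Hy^2\to Y$ with Lipschitz constant less than one.

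\begin{corollary}\label{cor:rankone}
Let $G=\C^*$, or let $G=\PSL(2,\C)$ with $B=2c\tr$ and $0<c\leq1$. A pair $(\rho,\sigma)$ with $\rho$ Fuchsian and $\sigma\in X(G)$ lies in $\AF(G)$ if and only if $\rho$ strictly dominates $\sigma$. For $G=\C^*$, and for $c<1$, these pairs are parametrized by the whole of $\m T\times X(G)$.

Moreover, consider the deformation space of closed anti-de Sitter $3$-manifolds $(\rho,\sigma)(\Gamma)\backslash\PSL(2,\R)$, with $\rho$ Fuchsian. On the open set where $\sigma$ is good, the difference of the two real Goldman forms is the K\"ahler form of a positive definite metric invariant under the mapping class group.
\end{corollary}

Thus the metric of \cite{Don03,SS2} continues to a region on which the holomorphic $1$-form is arbitrary. We do not obtain a criterion for $(\rho,\chi)$ to lie in $\hol(\m N)$ in terms of the representations alone. Already for $\beta=0$ this would amount to characterizing almost-Fuchsian groups, a delicate problem (see \cite{NSS}). We also say nothing about the HcscK system in higher dimension.

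The paper is organized as follows. In Section \ref{sec:system} we rewrite \eqref{eq:HcscK} as the flatness of a family of connections, and we express Donaldson's symplectic forms through Goldman's. In Section \ref{sec:calibration} we prove a comparison lemma and apply it to both kinds of maximal surfaces; this gives Theorem \ref{thm:main}. The functional $E_\rho-E_\sigma$, and the idea of bounding it by composing harmonic maps, are due to Tholozan \cite{Tho}, who treated Fuchsian $\rho$. We combine them with foliations by geodesics, modelled on the normal foliation of \cite{Uhl}. In Section \ref{sec:metric} we construct the metric for a general group and prove the remaining statements. There we use the twistor description of hyperk\"ahler structures \cite{HKLR}, and a version of the formula for the Levi form of the energy in \cite{Tol,Tos,CTW}.

\section{The HcscK system on a curve}\label{sec:system}

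\subsection{Harmonic bundles}\label{sec:harmonic}

We regard $(\rho,\sigma)$ as a representation in $\PSL(2,\C)\times G$. On the Lie algebra $\fg=\fk\oplus\fp$ of this product, where $\fk$ is the compact form and $\fp=i\fk$, we use the indefinite form
\begin{equation*}
\hat B=(-2\tr)\oplus B.
\end{equation*}
Set $X=X(\PSL(2,\C))\times X(G)$ and let $2n$ be its complex dimension. The Goldman form defined by $\hat B$ is $\Omega=\Omega_G-\Omega_{\PSL(2,\C)}$.

We use the following standard facts \cite{Cor,Don87,Hit87,Sim}. Given $J$ and a point of $X$, the flat connection can be written as $\nabla=d_A+\Psi$, where $A$ is a unitary connection, $\Psi$ is $\fp$-valued and $d_A{*}\Psi=0$. The pair $(A,\Psi)$ is unique up to unitary gauge transformations, and depends smoothly on the data. The form $\Psi$ is the differential of the equivariant harmonic maps $(f,u)$, and each of these minimizes the energy among equivariant maps. Write $\Psi=\Phi+\Phi^*$, with $\Phi$ of type $(1,0)$. The equations for $(A,\Psi)$ are equivalent to Hitchin's equations, that is, to the flatness of
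\begin{equation*}
\nabla_\zeta=d_A+\zeta^{-1}\Phi+\zeta\,\Phi^*\qquad\text{for all }\zeta\in\C^*.
\end{equation*}
The function
\begin{equation*}
\m E(J,\rho,\sigma)=E_\rho(J)-E_\sigma(J)=-\frac12\int_\Sigma\hat B(\Psi\wedge*\Psi)
\end{equation*}
is critical in the variable $J$ exactly when the Hopf differential $\hat B(\Phi,\Phi)$ vanishes. Let $\m C\subset\m T\times X$ be this critical set, and let $\m S\subset\m C$ be the open subset on which the Hessian of $\m E$ in $J$ is positive definite. By the implicit function theorem $\m S$ is a manifold and the projection $\pi\colon\m S\to X$ is a local diffeomorphism. We give $\m S$ the complex structure $\mathbf J$ induced by $\pi$. Our convention is $d^c\varphi=-d\varphi\circ\mathbf J$.

For a smooth family of solutions $(J,A,\Phi)$ on a fixed unitary bundle, define closed $2$-forms on the parameter space by
\begin{equation*}
\varpi_\zeta(\delta_1,\delta_2)=\int_\Sigma\hat B(\delta_1\nabla_\zeta\wedge\delta_2\nabla_\zeta).
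\end{equation*}
They depend only on the classes of the $\delta_k\nabla_\zeta$ in the cohomology $H^1(\nabla_\zeta)$ of the flat adjoint bundle. So they are unchanged if we modify the family by gauge transformations or isotopies, and they are globally defined on $\m S$.

\begin{lemma}\label{lem:forms}
For a family with $\hat B(\Phi,\Phi)=0$ there are real closed forms $\omega_1,\omega_2,\omega_3$ such that
\begin{equation}\label{eq:triple}
\varpi_\zeta=\tfrac12\zeta^{-1}(\omega_2+i\omega_3)-\omega_1-\tfrac12\zeta\,(\omega_2-i\omega_3).
\end{equation}
On $\m S$ we have $-\omega_1+i\omega_3=\pi^*\Omega$ and $\omega_2=dd^c(-\m E)$. In particular $\mathbf J=\omega_1^{-1}\omega_3$, where $2$-forms are regarded as maps from the tangent to the cotangent space.
\end{lemma}

\begin{proof}
A priori $\varpi_\zeta$ has degrees from $-2$ to $2$ in $\zeta$. Write locally $\Phi=\phi\,\vartheta$, where $\vartheta$ is a $(1,0)$-coframe varying smoothly with $J$. The integrand of the coefficient of $\zeta^{-2}$ is
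\begin{equation*}
\hat B(\delta_1\Phi\wedge\delta_2\Phi)=\hat B(\delta_1\phi,\phi)\,\vartheta\wedge\delta_2\vartheta+\hat B(\phi,\delta_2\phi)\,\delta_1\vartheta\wedge\vartheta+\hat B(\phi,\phi)\,\delta_1\vartheta\wedge\delta_2\vartheta.
\end{equation*}
It vanishes because $\hat B(\phi,\phi)=0$ along the family. The conjugation of $\fg$ with respect to $\fk$ takes $\nabla_\zeta$ to $\nabla_{-1/\bar\zeta}$, so $\overline{\varpi_\zeta}=\varpi_{-1/\bar\zeta}$. This proves \eqref{eq:triple}. Taking $\zeta=1$ gives $-\omega_1+i\omega_3=\pi^*\Omega$, and since this form is complex bilinear we find $\omega_1\mathbf J=\omega_3$.

On $\m S$ the energy is stationary under variations of $J$ and of the unitary structure. Hence the derivative of $-\m E$ along $\delta\nabla=\delta A+\delta\Psi$ is $\int\hat B(\Psi\wedge*\delta\Psi)$, and this depends only on the class of $\delta\nabla$. The $\fp$-component of $i\,\delta\nabla$ is $i\,\delta A$, and $i{*}\Psi=\Phi-\Phi^*$, so
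\begin{equation}\label{eq:dc}
d^c(-\m E)(\delta)=-\int_\Sigma\hat B(\Psi\wedge*\,i\,\delta A)=\int_\Sigma\hat B\bigl((\Phi-\Phi^*)\wedge\delta A\bigr).
\end{equation}
The differential of this $1$-form is the coefficient of $\zeta^{-1}$ in $\varpi_\zeta$ minus the coefficient of $\zeta$, which is $\omega_2$.
\end{proof}

The first step of the proof is closely related to \cite[Theorem F]{CTW}, which describes the real part of Goldman's form on spaces of minimal surfaces.

\subsection{A change of variables}

In a holomorphic coordinate write $\omega=i\lambda\,dz\wedge d\bar z$, and use the same letter for a differential and for its coefficient. The conventions of \cite{SS2} are
\begin{equation*}
\norm q=|q|/\lambda,\qquad s(\omega)=-\lambda^{-1}(\log\lambda)_{z\bar z},\qquad\Delta=-2\lambda^{-1}\partial_z\partial_{\bar z},\qquad\beta=-\lambda^{-1}q_{\bar z},
\end{equation*}
and $\bar q(-,\beta^\sharp)^\sharp=\lambda^{-2}\bar q\beta\,\partial_z$. Following the conformal change used in \cite{Don03,SS2}, define $r>0$ and a Beltrami coefficient $\mu$ by $2r^2=\lambda F$ and $\mu=\bar q/(\lambda F)$. Since $\norm q^2=F(2-F)$ we have
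\begin{equation}\label{eq:change}
|\mu|<1,\qquad\lambda=r^2(1+|\mu|^2),\qquad q=2r^2\bar\mu.
\end{equation}
Conversely, any $r$ and $\mu$ with $|\mu|<1$ arise in this way from the pair $(\lambda,q)$ defined by \eqref{eq:change}. After multiplication by $-\lambda/2$ the last equation of \eqref{eq:HcscK} becomes
\begin{equation}\label{eq:real}
(\log r^2)_{z\bar z}+\mathrm{Re}\,(\beta\mu)_z=2\lambda.
\end{equation}

Let $L$ be the bundle $T^{1,0}\Sigma$, with the Hermitian metric for which $r^{-1}\partial_z$ is a unit frame. In this frame $w=r\,dz$ and $v=r\mu\,d\bar z$ represent global $L$-valued $1$-forms, and
\begin{equation}\label{eq:wv}
\omega=i(w\wedge\bar w-v\wedge\bar v),\qquad q=2\,w\otimes\bar v.
\end{equation}
Given a unitary connection $a$ on $L$ and a $(1,0)$-form $b$, set $a_\zeta=a+\zeta^{-1}b+\zeta\bar b$, and consider on $L^{1/2}\oplus L^{-1/2}$ the connections
\begin{equation}\label{eq:lax}
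d+\begin{pmatrix}\tfrac12a_\zeta&\zeta^{-1}w+v\\[2pt]\zeta\bar w-\bar v&-\tfrac12a_\zeta\end{pmatrix}.
\end{equation}
They have the form $d_A+\zeta^{-1}\Phi+\zeta\Phi^*$, with Higgs field $\left(\begin{smallmatrix}b/2&w\\0&-b/2\end{smallmatrix}\right)$. For $b=0$ this is the Higgs bundle of an almost-Fuchsian minimal surface \cite{Don03,Tra}. In general \eqref{eq:lax} is the connection associated with a complex-valued metric, as in \cite{BE}.

\begin{lemma}\label{lem:lax}
A pair $(J,q)$ with $\norm q<1$ solves \eqref{eq:HcscK} if and only if there are $a$ and $b$ such that \eqref{eq:lax} is flat for all $\zeta$. In this case $a$ and $b$ are unique, $b=-\beta/2$, and $da=2i\omega$.
\end{lemma}

\begin{proof}
Expanding the curvature in powers of $\zeta$ and using \eqref{eq:wv}, we see that flatness amounts to
\begin{equation*}
d_aw+b\wedge v=0,\qquad d_av+\bar b\wedge w=0,\qquad db=0,\qquad da=2i\omega.
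\end{equation*}
Write $a=a''d\bar z-\overline{a''}dz$. The first equation says that $a''=-(\log r)_{\bar z}+b\mu$, so it determines $a$ from $b$. The conjugate of the second is $(r\bar\mu)_{\bar z}-a''r\bar\mu-br=0$. Substituting for $a''$ and multiplying by $r$, it becomes
\begin{equation*}
(r^2\bar\mu)_{\bar z}=b\,r^2(1+|\mu|^2).
\end{equation*}
By \eqref{eq:change} this is $q_{\bar z}=2b\lambda$, that is $b=-\beta/2$. The third equation is then $\bar\partial\beta=0$. Finally
\begin{equation*}
da=2\,\mathrm{Re}(a''_z)\,dz\wedge d\bar z=-\bigl((\log r^2)_{z\bar z}+\mathrm{Re}\,(\beta\mu)_z\bigr)dz\wedge d\bar z,
\end{equation*}
while $2i\omega=-2\lambda\,dz\wedge d\bar z$. So the fourth equation is \eqref{eq:real}.
\end{proof}

Fix a Hermitian line bundle $L_0$ with a unitary connection $a_0$ of curvature $2i\omega$. Let $\mathrm{Symp}_0$ be the group of area-preserving diffeomorphisms isotopic to the identity. The holonomy of $\varphi^*L_0\otimes L_0^{-1}$ defines the flux homomorphism $\mathrm{Symp}_0\to\Hom(\Gamma,U(1))$. It is surjective, with smooth local sections given by flows of symplectic vector fields. We take $\m G$ to be its kernel. The identity component of $\m G$ is the Hamiltonian group, and with this choice $\m M$ is a bundle of tori over $\m T$, as in \cite{SS2}. Dividing by the Hamiltonian group alone would replace $\m N$ by a covering.

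For a solution of \eqref{eq:HcscK} the connections $a_\zeta-a_0$ on $L\otimes L_0^{-1}$ are flat. They form a harmonic bundle for the group $\C^*$, with Higgs field $b$. We define
\begin{equation*}
\hol(J,q)=(\rho,\chi),
\end{equation*}
where $\rho$ and $\chi$ are the holonomies of \eqref{eq:lax} and of $a_\zeta-a_0$ at $\zeta=1$. This is invariant under $\m G$. The Hopf differentials of the two harmonic bundles are both equal to $b^2$, so the product bundle satisfies $\hat B(\Phi,\Phi)=0$.

\subsection{The symplectic forms}

Donaldson's symplectic forms are the integrals over $\Sigma$, against $\omega$, of three forms on the unit disc bundle in $T^*\Hy^2$. To recall them, fix a point of $\Sigma$ and a linear coordinate $z$ on its tangent plane such that $\omega=i\,dz\wedge d\bar z$. The complex structures on this plane have $(1,0)$-form $dz+\nu\,d\bar z$ with $|\nu|<1$. If $q=q_0(dz+\nu\,d\bar z)^2$, then $\norm q=|q_0|(1-|\nu|^2)$. In the holomorphic coordinates $(\nu,q_0)$ the three forms are \cite{BG,Don03,SS1}
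\begin{equation}\label{eq:fibre}
\omega_1^D=dd^c\bigl(\psi(\norm q^2)-\log(1-|\nu|^2)\bigr),\qquad\omega_2^D+i\omega_3^D=-2i\,dq_0\wedge d\nu,
\end{equation}
where $\psi(x)=1-\sqrt{1-x}+\log\frac{1+\sqrt{1-x}}2$. Other conventions differ by a constant factor and an orthogonal change of the triple. We use \eqref{eq:fibre} throughout.

\begin{lemma}\label{lem:same}
On any smooth family of solutions of \eqref{eq:HcscK}, the forms $\omega_1,\omega_2,\omega_3$ of Lemma \ref{lem:forms} are Donaldson's forms.
\end{lemma}

\begin{proof}
Identify the bundles $L$ locally in the family with a fixed Hermitian bundle. The contribution of $a_\zeta-a_0$ to $\varpi_\zeta$ is $\int\delta_1a_\zeta\wedge\delta_2a_\zeta$, and it cancels the contribution of the diagonal of \eqref{eq:lax}. What remains is
\begin{equation*}
\varpi_\zeta(\delta_1,\delta_2)=-2\int_\Sigma\Bigl[(\delta_1w+\zeta\delta_1v)\wedge(\delta_2\bar w-\zeta^{-1}\delta_2\bar v)-(1\leftrightarrow2)\Bigr].
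\end{equation*}
At each point of $\Sigma$ define $1$-forms $\theta,\theta'$ on the parameter space by
\begin{equation*}
\theta(\delta)\,\omega=w\wedge\delta\bar w-v\wedge\delta\bar v,\qquad\theta'(\delta)\,\omega=\delta w\wedge\bar v.
\end{equation*}
Then $\omega_1=2\int_\Sigma(d\theta)\,\omega$ and $\omega_2+i\omega_3=-4\int_\Sigma(d\theta')\,\omega$.

By \eqref{eq:wv}, a change of unit frame of $L$ adds an exact form to $\theta$ and leaves $\theta'$ unchanged. So we may assume that $w=x\vartheta$ and $\bar v=y\vartheta$, where $x>0$ and $\vartheta=(1-|\nu|^2)^{-1/2}(dz+\nu\,d\bar z)$. Then
\begin{equation*}
x^2+|y|^2=1,\qquad q_0=\frac{2xy}{1-|\nu|^2},\qquad2|y|^2=1-\sqrt{1-\norm q^2}.
\end{equation*}
Set $\gamma=(1-|\nu|^2)^{-1}\mathrm{Im}(\bar\nu\,d\nu)$, so that $d^c\log(1-|\nu|^2)=-2\gamma$. Differentiating $\vartheta$ gives
\begin{equation*}
\vartheta\wedge\delta\bar\vartheta=\gamma(\delta)\,\omega,\qquad\delta\vartheta\wedge\vartheta=\frac{i\,\delta\nu}{1-|\nu|^2}\,\omega.
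\end{equation*}
It follows that $\theta'=\frac i2q_0\,d\nu$ and that, where $q\neq0$,
\begin{equation*}
\theta=|y|^2\,d\arg q_0+(x^2-|y|^2)\,\gamma=\gamma+|y|^2\,d^c\log\norm q.
\end{equation*}
Since $2t\psi'(t)=1-\sqrt{1-t}$, we obtain $2\theta=d^c\bigl(\psi(\norm q^2)-\log(1-|\nu|^2)\bigr)$. This holds also at $q=0$ by continuity on the disc bundle. Comparing with \eqref{eq:fibre} completes the proof.
\end{proof}

\section{A calibration method}\label{sec:calibration}

Suppose that $f\colon\tilde\Sigma\to\Hy^3$ and $u\colon\tilde\Sigma\to Y$ are harmonic with respect to $J$ and equivariant for $\rho$ and $\sigma$. Suppose also that $h=f^*g_{\Hy^3}-u^*g_Y$ is a Riemannian metric in the conformal class of $J$. Then $E_\rho(J)-E_\sigma(J)=\mathrm{Area}(h)$. The next lemma gives a condition under which this critical value is the absolute minimum.

\begin{lemma}\label{lem:calibration}
Assume that $f$ and $u$ extend from $\tilde\Sigma\times\{0\}$ to smooth equivariant maps $\hat f$ and $\hat u$ on $\tilde\Sigma\times\R$, and that there is a smooth family of metrics $h_t$ on $\Sigma$, with $h_0=h$ and area forms $dA_t$, such that
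\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\hat f^*g_{\Hy^3}$ is uniformly equivalent to $dt^2+\cosh^2\!t\;h$;
\item $\hat f^*g_{\Hy^3}-\hat u^*g_Y\geq h_t$ as quadratic forms on $\tilde\Sigma\times\R$;
\item $dA_t\geq(1+\varepsilon t^2)\,dA_0$ for some $\varepsilon>0$.
\end{enumerate}
Then $\rho$ is quasi-Fuchsian, $J$ is the only minimum point of $\m E=E_\rho-E_\sigma$ on $\m T$, and the Hessian at $J$ is positive definite. Moreover for $\gamma\neq1$ the translation length of $\sigma(\gamma)$ is smaller than that of $\rho(\gamma)$.
\end{lemma}

\begin{proof}
By (a) the metric $\hat f^*g_{\Hy^3}$ is complete, so the local isometry $\hat f$ is a diffeomorphism. It is also uniformly equivalent to $dt^2+\cosh^2\!t\;h'$, for a hyperbolic metric $h'$ on $\Sigma$. Thus $\rho$ is conjugate to a Fuchsian representation by a bi-Lipschitz map of $\Hy^3$, and so it is quasi-Fuchsian.

By (b) the map $\hat u\circ\hat f^{-1}$ does not increase lengths, and it strictly shortens any curve whose projection to $\tilde\Sigma$ is not constant. This applies to a period of the axis of $\rho(\gamma)$, because $\gamma$ acts freely on $\tilde\Sigma$. The statement on translation lengths follows.

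Now let $J'$ be any complex structure, and let $f'$ be the $\rho$-equivariant harmonic map for $J'$. Write $\hat f^{-1}\circ f'=(\tilde p,t)$. The components descend to a map $p\colon\Sigma\to\Sigma$ homotopic to the identity and a function $t\colon\Sigma\to\R$. The map $\hat u\circ(\tilde p,t)$ is $\sigma$-equivariant, so its energy is at least $E_\sigma(J')$. Therefore (b) gives
\begin{equation*}
\m E(J')\geq\int_\Sigma\tfrac12|dp|^2\,d\mathrm{vol}.
\end{equation*}
Here, and in the decomposition $dp=\partial p+\bar\partial p$, we use at a point $x$ a metric conformal to $J'$ on the source and the metric $h_{t(x)}$ on the target. Let $m(x)$ be the ratio $dA_{t(x)}/dA_0$ at $p(x)$, so that $m\geq1+\varepsilon t^2$. The usual identity between energy density and Jacobian reads
\begin{equation*}
\tfrac12|dp|^2\,d\mathrm{vol}=2|\bar\partial p|^2\,d\mathrm{vol}+m\,p^*dA_0.
\end{equation*}
We divide by $m$ and integrate. Since $p$ has degree one, $\int p^*dA_0=\m E(J)$, and we find
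\begin{equation}\label{eq:gap}
\m E(J')-\m E(J)\geq\int_\Sigma\left(\frac2m\,|\bar\partial p|^2+\frac12\Bigl(1-\frac1m\Bigr)|dp|^2\right)d\mathrm{vol}\geq0.
\end{equation}
If $\m E(J')=\m E(J)$, then $\bar\partial p=0$ everywhere and $dp=0$ wherever $t\neq0$. So $p$ is holomorphic from $J'$ to $J$. Being homotopic to the identity it is a biholomorphism, and $J'=J$ in $\m T$.

Finally let $J'=J_s$ vary in a smooth path with $J_0=J$. Then $(p_s,t_s)$ is smooth in $s$, and equals $(\mathrm{id},0)$ at $s=0$. If the second derivative of $\m E(J_s)$ vanishes at $s=0$, the right hand side of \eqref{eq:gap} is $o(s^2)$. The second term of the integrand then forces $\dot t=0$, so the metric on the target equals $h$ to first order. The first term forces $\bar\partial p_s$ to vanish to first order. This means that $\dot J$ is the Lie derivative of $J$ along $\dot p$, so $\dot J$ is zero in $T_J\m T$.
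\end{proof}

\subsection{Estimates for solutions of the HcscK system}\label{sec:estimates}

We verify the hypotheses of Lemma \ref{lem:calibration} for an arbitrary solution of \eqref{eq:HcscK}. Set $\eta=b+\bar b$. The harmonic map $u\colon\tilde\Sigma\to\R$ associated with $\chi$ is a primitive of $\eta$. Let $P$ be the developing frame of \eqref{eq:lax} at $\zeta=1$, so that $P^{-1}dP$ is the connection matrix, and let $o\in\Hy^3$ be the point fixed by $SU(2)$. Define
\begin{equation*}
\hat f(x,t)=P(x)\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix}\cdot o,\qquad\hat u(x,t)=u(x)+t.
\end{equation*}
A change of unit frame of $L$ multiplies $P$ on the right by a diagonal unitary matrix, so $\hat f$ is globally defined and equivariant. The lines $t\mapsto\hat f(x,t)$ are geodesics, but they are not normal to $f$ where $\beta\neq0$.

The connection matrix in the frame $P\,\mathrm{diag}(e^{t/2},e^{-t/2})$ has off-diagonal entries $e^{-t}(w+v)$ and $e^t(\bar w-\bar v)$. Its Hermitian part therefore has first row
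\begin{equation*}
\bigl(\tfrac12(dt+\eta),\ \ \cosh t\;w-\sinh t\;v\bigr).
\end{equation*}
The metric of $\Hy^3$ is twice the trace of the square of this Hermitian part. Thus
\begin{equation}\label{eq:metric}
\hat f^*g_{\Hy^3}=(dt+\eta)^2+h_t,\qquad h_t=4\,\bigl|\cosh t\;w-\sinh t\;v\bigr|^2.
\end{equation}
As $d\hat u=dt+\eta$, condition (b) holds with equality. The metric $h=h_0=4|w|^2$ is conformal to $J$, with area form $F\omega$, and
\begin{equation*}
dA_t=\bigl(1+(1-|\mu|^2)\sinh^2\!t\bigr)\,dA_0.
\end{equation*}
Since $\max|\mu|<1$, this gives (c). For the same reason $h_t$ is uniformly equivalent to $\cosh^2\!t\;h$. In particular $\eta^2\leq Ch_t$ for a constant $C$, and (a) follows from \eqref{eq:metric}.

\subsection{Estimates for almost-Fuchsian maximal surfaces}\label{sec:AFestimates}

Now let $(f,u)$ be an almost-Fuchsian maximal surface. We take $\hat f$ to be the normal exponential map of $f$, and $\hat u(x,t)=u(x)$. At a point of $\Sigma$ choose a frame which is orthonormal for $f^*g_{\Hy^3}$ and in which $\II=\mathrm{diag}(k_1,k_2)$. In this frame $0<h_{ii}\leq1$ and $|k_i|<h_{ii}$. With a suitable choice of normal, and writing $\mathsf c=\cosh t$ and $\mathsf s=\sinh t$,
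\begin{equation*}
\hat f^*g_{\Hy^3}=dt^2+\mathrm{diag}\bigl((\mathsf c+k_1\mathsf s)^2,(\mathsf c+k_2\mathsf s)^2\bigr).
\end{equation*}
So (a) holds. Define $h_t$ by $\hat f^*g_{\Hy^3}-\hat u^*g_Y=dt^2+h_t$, which gives (b). Then
\begin{equation*}
(h_t)_{ii}=h_{ii}+(\mathsf c+k_i\mathsf s)^2-1,\qquad(h_t)_{12}=h_{12}.
\end{equation*}
The normal component of the harmonic map equation for $f$ is $\tr_h\II=0$, that is $k_1h_{22}+k_2h_{11}=0$. Hence $k_1=\kappa h_{11}$ and $k_2=-\kappa h_{22}$, with $|\kappa|<1$. We compute
\begin{equation*}
(h_t)_{11}-h_{11}(\mathsf c+\kappa\mathsf s)^2=\mathsf s^2(1-h_{11})(1-\kappa^2h_{11})\geq0,
\end{equation*}
and in the same way $(h_t)_{22}\geq h_{22}(\mathsf c-\kappa\mathsf s)^2$. Since $\mathsf c^2-\kappa^2\mathsf s^2\geq1$, it follows that
\begin{equation*}
\det h_t\geq h_{11}h_{22}(\mathsf c^2-\kappa^2\mathsf s^2)^2-h_{12}^2\geq\bigl(1+(1-\kappa^2)\mathsf s^2\bigr)^2\det h.
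\end{equation*}
So $h_t$ is a metric. By compactness $|\kappa|$ is bounded away from $1$, and (c) holds.

\subsection{Openness}\label{sec:openness}

We can now prove Theorem \ref{thm:main}. Let $G=\C^*$ and consider a point $(J,\rho,\chi)$ of $\m C$. Denote the two Higgs fields by $\Phi_\rho$ and $b$, regarding the first as a traceless endomorphism of a rank two bundle (only the projectivization of this bundle matters). The criticality condition is $2\tr\Phi_\rho^2=b^2$, so $\Phi_\rho$ has eigenvalues $\pm b/2$.

If $\Phi_\rho$ vanishes nowhere, then $\Phi_\rho-b/2$ has rank one at every point, and its kernel is a holomorphic line subbundle $N$. In the orthogonal splitting $N\oplus N^\perp$ the connections of the harmonic bundle take the form \eqref{eq:lax}, where $L=\Hom(N^\perp,N)$ and $w,v$ are $L$-valued forms of types $(1,0)$ and $(0,1)$. Let $\m D\subset\m C$ be the set of points at which $\Phi_\rho$ vanishes nowhere and $|v|<|w|$ everywhere. This set is open in $\m C$, because $N$, $w$ and $v$ depend smoothly on $(A,\Phi_\rho,b)$.

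By Section \ref{sec:estimates} and Lemma \ref{lem:calibration}, a solution of \eqref{eq:HcscK} has quasi-Fuchsian, hence good, holonomy $\rho$. So $(J,q)\mapsto(J,\hol(J,q))$ maps $\m N$ to $\m D$, and its image lies in $\m S$.

\begin{lemma}\label{lem:bijection}
The map $\m N\to\m D$ is a bijection, and its inverse lifts locally to smooth families of solutions.
\end{lemma}

\begin{proof}
At a point of $\m D$ the form $w$ identifies $L$ with $T^{1,0}\Sigma$. The formulas \eqref{eq:wv} define an area form $\omega'$ and a differential $q$. By \eqref{eq:change} and Lemma \ref{lem:lax}, the pair $(J,q)$ solves \eqref{eq:HcscK} with respect to $\omega'$. The curvature of $L$ is $2i\omega'$ and its degree is $2-2g$, so $\omega'$ has area $2\pi(g-1)$. By Moser's theorem there is a diffeomorphism $\varphi$, isotopic to the identity, with $\varphi^*\omega'=\omega$. The solution $\varphi^*(J,q)$ has the required invariants $J\in\m T$, $\rho$ and $|\chi|$. Composing $\varphi$ with an element of $\mathrm{Symp}_0$ multiplies $\chi$ by the flux of that element, so we can also obtain the required unitary part of $\chi$. Locally all these choices can be made smoothly in parameters.

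Suppose that two solutions have the same image. Then a diffeomorphism isotopic to the identity matches their complex structures. By uniqueness of harmonic bundles it also matches the data $(L,a,b,w,v)$. By \eqref{eq:wv} it preserves $\omega$ and matches the quadratic differentials. Since the two characters agree its flux is trivial, so it lies in $\m G$.
\end{proof}

Thus $\m N$ is identified, as a manifold, with the open subset $\m D$ of $\m S$. The projection $\pi$ is a local diffeomorphism on $\m D$. It is injective there, because by Lemma \ref{lem:calibration} the point $J$ is determined by $(\rho,\chi)$ as the only minimum of $\m E$. This proves (i).

By Lemma \ref{lem:same} the hyperk\"ahler forms of $\m N$ are $\omega_1,\omega_2,\omega_3$. The complex structure with K\"ahler form $\omega_2$ is $\omega_1^{-1}\omega_3$, and its holomorphic symplectic form is $\omega_3+i\omega_1$. So (ii) and (iii) follow from Lemmas \ref{lem:forms} and \ref{lem:calibration}, since $\m E=\mathrm{Area}(h)=\int F\omega$. The inequality in (iv) is part of Lemma \ref{lem:calibration}. Lastly $\chi$ is unitary exactly when the harmonic form $\eta$ has no periods, that is, when $\beta=0$. This completes the proof of Theorem \ref{thm:main}.\qed

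\begin{remark}\label{rem:beta0}
When $b=0$, formula \eqref{eq:metric} shows that $\hat f$ is the normal exponential map of a minimal surface with principal curvatures $\pm|v|/|w|$. So for unitary $\chi$ the condition defining $\m D$ is Uhlenbeck's, and the locus $\beta=0$ of $\m N$ is mapped onto $\AF\times\Hom(\Gamma,U(1))$. This recovers the known description.
\end{remark}

\section{The metric for a general group}\label{sec:metric}

We return to an arbitrary $G$. Donaldson's construction no longer supplies a metric, and we have to show directly that the forms of Lemma \ref{lem:forms} define a positive definite hyperk\"ahler structure on $\m S$.

\subsection{The quaternionic relations}

\begin{lemma}\label{lem:quaternion}
On $\m S$ there are a nondegenerate symmetric tensor $\mathbf g$ and integrable complex structures $I_1,I_2,I_3$ such that $I_1I_2=I_3$ and $\omega_k=\mathbf g(I_k\,\cdot,\cdot)$. Moreover $I_2=\mathbf J$.
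\end{lemma}

\begin{proof}
The manifold $\m S$ has real dimension $4n$. On the complexified tangent space $\varpi_\zeta$ factors through $H^1(\nabla_\zeta)$. This space has dimension $2n$ for $\zeta=1$, and so dimension at most $2n$ for $\zeta$ near $1$. Thus $\varpi_\zeta^{n+1}=0$ near $\zeta=1$, and hence for all $\zeta$.

For $c\in\C^3$ write $\omega_c=\sum c_k\omega_k$. By \eqref{eq:triple}, $\varpi_\zeta=\omega_c$ for
\begin{equation*}
c=\bigl(-1,\ \tfrac12(\zeta^{-1}-\zeta),\ \tfrac i2(\zeta^{-1}+\zeta)\bigr).
\end{equation*}
The multiples of these vectors are dense in the cone $c\cdot c=0$, so $\omega_c$ has rank at most $2n$ on the whole cone. The homogeneous polynomial $c\mapsto\omega_c^{2n}$ has degree $2n$ and vanishes to order $n$ along the cone, so it is a constant multiple of $(c\cdot c)^n$. The constant is not zero, because $\omega_3=\mathrm{Im}\,\pi^*\Omega$ is nondegenerate. Therefore all the $\omega_k$ are nondegenerate.

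For $k\neq l$ each of the forms $\omega_k\pm i\omega_l$ has a kernel of dimension at least $2n$, and so $(\omega_k^{-1}\omega_l)^2=-1$. Set
\begin{equation*}
I_1=\omega_3^{-1}\omega_2,\qquad I_2=\omega_1^{-1}\omega_3=\mathbf J,\qquad I_3=\omega_2^{-1}\omega_1.
\end{equation*}
Then $I_2I_1=I_3^{-1}=-I_3$, which gives the quaternionic relations. These imply $\omega_1I_1=\omega_2I_2=\omega_3I_3$, and we call this map $-\mathbf g$. The transpose of $\omega_1\omega_3^{-1}\omega_2$ is $-\omega_2\omega_3^{-1}\omega_1=\omega_2I_2$, so $\mathbf g$ is symmetric. The $(0,1)$-space of $I_1$ is the kernel of the closed form $\omega_2+i\omega_3$, so it is involutive. The same argument applies to $I_2$ and $I_3$.
\end{proof}

\subsection{Positivity}

Fix a point of $\m S$ and let $D=d_\nabla$. On $1$-forms with values in the adjoint bundle, split into their $\fk$ and $\fp$ components, consider
\begin{equation*}
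\langle\dot A+\dot\Psi,\dot A+\dot\Psi\rangle=\int_\Sigma\hat B(\dot\Psi\wedge*\dot\Psi)-\hat B(\dot A\wedge*\dot A),\qquad I(\dot A+\dot\Psi)=*\dot A-*\dot\Psi,
\end{equation*}
and let $j$ be multiplication by $i$. The operators $I$ and $j$ are anticommuting orthogonal complex structures. The pairing is negative definite on the summand belonging to $\PSL(2,\C)$ and positive definite on the summand belonging to $G$. Put $U=D\,\Omega^0(\fk)$. Hodge theory on each summand gives the orthogonal decomposition \cite{Hit87}
\begin{equation*}
\Omega^1(\fg)=V\oplus U\oplus IU\oplus jU\oplus IjU.
\end{equation*}
Here $V$ is the space of harmonic forms, which is invariant under $I$ and $j$ and is identified with the tangent space of $X$. If $J$ is fixed and the representation moves in the direction $\alpha\in V$, then $(A,\Psi)$ moves by $\alpha$ modulo $U$. Formula \eqref{eq:dc} also holds with $J$ fixed, and it shows that the Levi form of $-\m E(J,\cdot)$ is
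\begin{equation}\label{eq:levi}
dd^c\bigl(-\m E(J,\cdot)\bigr)(\alpha,j\alpha)=\langle\alpha,\alpha\rangle.
\end{equation}
On the summand belonging to $G$ this is Hitchin's metric.

We represent tangent vectors to $\m T$ by traceless symmetric endomorphisms $S$ of $T^*\Sigma$, through the path of Hodge stars $*\,e^{tS}$. The operation $S\mapsto S^\circ=-*S$ induces, up to sign, the complex structure of $T_J\m T$. Let $H$ be the Hessian of $-\m E$ in the variable $J$, which is negative definite. Let $WS$ be the component of $S\Psi$ in $V$.

\begin{lemma}\label{lem:hessian}
The mixed second derivative of $-\m E$ in the directions $\alpha\in V$ and $S$ is $\langle\alpha,WS\rangle$. Moreover
\begin{equation*}
H(S,S)+H(S^\circ,S^\circ)=\langle WS,WS\rangle,\qquad\langle WS,jWS'\rangle=0\quad\text{for all }S,S'.
\end{equation*}
\end{lemma}

\begin{proof}
For $\xi\in\Omega^0(\fk)$ we have $\langle S\Psi,D\xi\rangle=\langle S\Psi,[\Psi,\xi]\rangle=0$, by the symmetry of $S$ and the invariance of $\hat B$. So $S\Psi$ is orthogonal to $U$. Since $I(S\Psi)=S^\circ\Psi$, it is also orthogonal to $IU$. Hence
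\begin{equation}\label{eq:components}
S\Psi\in V\oplus jU\oplus IjU.
\end{equation}
The derivative of $-\m E$ in the direction $S$ is $\frac12\langle\Psi,S\Psi\rangle$. Differentiating along $\alpha$ gives $\langle\alpha,S\Psi\rangle=\langle\alpha,WS\rangle$.

A change of unitary structure is a gauge transformation $\exp(s\xi)$ with $\xi\in\Omega^0(\fp)$. It replaces $\Psi$ by
\begin{equation*}
\Psi_s=\Psi+s\,d_A\xi+\tfrac12s^2[[\Psi,\xi],\xi]+O(s^3).
\end{equation*}
The Hessian of $\frac12\langle\Psi_s,e^{tS}\Psi_s\rangle$ at the origin is therefore the quadratic form
\begin{equation*}
\tfrac12\,t^2\langle S\Psi,S\Psi\rangle+2st\,\langle S\Psi,D\xi\rangle+s^2\langle D\xi,D\xi\rangle.
\end{equation*}
The harmonic structure is critical with respect to $\xi$, so $H(S,S)$ is the critical value in $s\xi$ of this form at $t=1$. If $\Pi$ denotes the projection to $jU=D\,\Omega^0(\fp)$, we find
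\begin{equation*}
H(S,S)=\tfrac12\langle S\Psi,S\Psi\rangle-\langle\Pi S\Psi,\Pi S\Psi\rangle.
\end{equation*}
Replacing $S$ by $S^\circ$ leaves the first term unchanged, and replaces the component of $S\Psi$ in $jU$ by its component in $IjU$. Adding the two formulas and using \eqref{eq:components} gives the first identity.

By \eqref{eq:components} again, $jS'\Psi$ lies in $V\oplus U\oplus IU$, so $\langle WS,jWS'\rangle=\langle S\Psi,jS'\Psi\rangle$. This vanishes because $S\Psi$ takes values in $\fp$ and $jS'\Psi$ in $\fk$.
\end{proof}

\begin{proposition}\label{prop:positive}
The tensor $\mathbf g$ is positive definite, so $\m S$ is a hyperk\"ahler manifold.
\end{proposition}

\begin{proof}
Identify the tangent space of $\m S$ with $V$ through $\pi$, and let $R\alpha=\langle\alpha,W\,\cdot\,\rangle\in T_J^*\m T$. By Lemmas \ref{lem:forms} and \ref{lem:quaternion}, $\mathbf g(\alpha,\alpha)=\omega_2(\alpha,j\alpha)$ is the Levi form of the function on $X$ obtained by evaluating $-\m E$ at its critical point in $J$. In local holomorphic coordinates on $X$, the Hessian of this critical value is the Hessian at fixed $J$ minus $H^{-1}(R\,\cdot,R\,\cdot)$. Together with \eqref{eq:levi} this gives
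\begin{equation}\label{eq:g}
\mathbf g(\alpha,\alpha)=\langle\alpha,\alpha\rangle-H^{-1}(R\alpha,R\alpha)-H^{-1}(Rj\alpha,Rj\alpha).
\end{equation}
Consider on $V\oplus T_J\m T\oplus T_J\m T$ the quadratic form
\begin{equation*}
Q(\alpha,S,S')=\langle\alpha,\alpha\rangle+2\langle\alpha,WS-jWS'\rangle+H(S,S)+H(S',S').
\end{equation*}
Completing the square in $S$ and $S'$ shows, by \eqref{eq:g}, that $Q$ is equivalent to $\mathbf g\oplus H\oplus H$. Completing it in $\alpha$ instead shows, by Lemma \ref{lem:hessian}, that $Q$ is equivalent to
\begin{equation*}
\langle\alpha,\alpha\rangle-H(S^\circ,S^\circ)-H(S'^\circ,S'^\circ).
\end{equation*}
The latter form is nondegenerate. Its negative index is that of $\langle\,,\rangle$ on $V$, namely the real dimension $12g-12$ of $X(\PSL(2,\C))$. But $H\oplus H$ already has negative index $12g-12$. By Sylvester's law of inertia $\mathbf g$ is positive definite.
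\end{proof}

\subsection{Proofs of Theorem \ref{thm:G} and Corollary \ref{cor:rankone}}

\begin{proof}[Proof of Theorem \ref{thm:G}]
By Section \ref{sec:AFestimates} and Lemma \ref{lem:calibration}, an almost-Fuchsian maximal surface determines a point $(J,\rho,\sigma)$ of $\m S$ such that $\rho$ is quasi-Fuchsian and $J$ is the only minimum of $\m E$. At every point of $\m S$ the tensor $h$ defined by the harmonic maps is a multiple of a conformal metric, and the conditions $h>0$ and $|\II|<h$ are open. So these points form an open subset of $\m S$, which $\pi$ maps diffeomorphically onto $\AF(G)$. We transport to $\AF(G)$ the hyperk\"ahler structure of Proposition \ref{prop:positive}. The construction is natural with respect to orientation-preserving diffeomorphisms of $\Sigma$, so it is invariant under the mapping class group.

Part (i) is Lemma \ref{lem:forms}. For (ii), note that over a point of $\AF(\C^*)\cap\hol(\m N)$ the two constructions select the same point of $\m S$, since the minimum is unique. Both metrics are determined by $\omega_1,\omega_2,\omega_3$, so they agree. The intersection is open, and it contains $\AF\times\Hom(\Gamma,U(1))$ by Remark \ref{rem:beta0}.

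For (iii), let $J_0$ be the complex structure of the minimal surface of $\rho$. It is a nondegenerate minimum of $E_\rho$, by the case of the trivial group. For small $c$ the implicit function theorem gives a critical point $J_c$ of $E_\rho-cE_\sigma$, which tends to $J_0$ uniformly for $\sigma$ in a compact set. The conditions $h>0$ and $|\II|<h$ hold at $c=0$, so they persist for small $c$. Let $\alpha$ be tangent to $X(G)$. In \eqref{eq:g} the first term is $c$ times Hitchin's metric for $J_c$. The covectors $R\alpha$ and $Rj\alpha$ are $O(c)$, while $H^{-1}$ stays bounded. So the other two terms are $O(c^2)$.
\end{proof}

\begin{remark}
Multiplying $\Phi$ by a unit complex number preserves goodness and the metric $h$, and it multiplies $\II^{2,0}$ by the same number. By \eqref{eq:triple} it fixes $\omega_1$ and rotates $\omega_2+i\omega_3$. So $\AF(G)$ has an isometric circle action. It fixes the pairs with $\rho$ Fuchsian and $\sigma$ unitary, which form the non-abelian analogue of $\m M$.
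\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:rankone}]
Under our hypotheses $Y$ has curvature at most $-1$, or is a line, which we regard as a geodesic of $\Hy^2$. We use two known results. Given $\sigma$ and $J$, there is a unique Fuchsian representation $\rho_\sigma(J)$ whose harmonic map $f\colon\tilde\Sigma\to\Hy^2$ has the same Hopf differential as $u$. Assume that $\sigma$ is not Fuchsian on an invariant totally geodesic plane of curvature $-1$. Then $u^*g_Y<f^*g_{\Hy^2}$ everywhere, by Deroin and Tholozan \cite{DT}. Moreover $\rho_\sigma$ is a homeomorphism from $\m T$ onto the set of Fuchsian representations which strictly dominate $\sigma$, by Tholozan \cite{Tho}. The assumption on $\sigma$ holds whenever $\sigma$ is strictly dominated, and it always holds if $G=\C^*$ or $c<1$.

If $\rho$ strictly dominates $\sigma$, write $\rho=\rho_\sigma(J)$. Then $h$ is a metric conformal to $J$ and $\II=0$, so $(\rho,\sigma)\in\AF(G)$. Conversely, if $(\rho,\sigma)\in\AF(G)$ and $\rho$ is Fuchsian, then by uniqueness the harmonic immersion $f$ takes values in $\Hy^2$. It is a diffeomorphism onto $\Hy^2$, and $u\circ f^{-1}$ has Lipschitz constant less than one. This proves the first part, the parametrization being $(J,\sigma)\mapsto(\rho_\sigma(J),\sigma)$.

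Now take $G=\PSL(2,\C)$ and $c=1$. By Kassel's criterion \cite{Kas}, a pair $(\rho,\sigma)$ of representations in $\PSL(2,\R)$, with $\rho$ Fuchsian, acts properly and cocompactly on $\PSL(2,\R)$ if and only if $\rho$ strictly dominates $\sigma$. So these pairs, for good $\sigma$, map to $\AF(G)$. Their image lies in the fixed locus of the involution given by complex conjugation of both representations. The map to the fixed locus is a local diffeomorphism, since the real cohomology is the fixed part of the complex one.

The involution is antiholomorphic for $\mathbf J$ and preserves the potential, so it is an isometry. It also preserves $\omega_1=-\mathrm{Re}\,\Omega$, so it commutes with $I_1$. Its fixed locus is therefore a K\"ahler submanifold for $(\mathbf g,I_1)$. The K\"ahler form is the restriction of $\omega_1$, which is the Goldman form of $\rho$ minus that of $\sigma$.
\end{proof}

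\end{document}
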